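\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{fujitaconjecture}{Fujita's freeness conjecture}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\wt}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[A short proof of a linear bound for Fujita's conjecture]{A short proof of a linear bound for Fujita's freeness conjecture}
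\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample Cartier divisor on a smooth complex projective $n$-fold $X$. Han proved that $K_X+mL$ is globally generated once $m\geq\lceil C_0n\rceil$, where $C_0=1.77629\ldots$, and a preprint of OpenAI reaches Fujita's bound $m\geq n+1$. We give a short proof of Han's theorem in a stronger form: if $M$ is an ample Cartier divisor and $M^{\dim Z}\cdot Z>(n+1)^{\dim Z}$ for all positive-dimensional subvarieties $Z$ through a point $x$, then $x$ is not a base point of $|K_X+M|$. The proof moves OpenAI's variational idea to the cone over $(X,M)$, where it reduces to one inequality for colengths of valuation ideals and one compactness statement. An appendix allows equality in the hypothesis, and so recovers the bound $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

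No multiple of an ample divisor that depends only on the dimension is guaranteed to be free. Fujita predicted that adding the canonical divisor removes this defect, and that projective space is the worst case.

\begin{fujitaconjecture}[{\cite{Fuj87}}]
If $L$ is an ample Cartier divisor on a smooth projective $n$-fold $X$, then $|K_X+mL|$ has no base points for any integer $m\geq n+1$.
\end{fujitaconjecture}

Dimensions two to five were settled in \cite{Rei88,EL93,Kaw97,YZ20}. For general $n$, the method of cutting down log canonical centers gave bounds of order $n^2$ \cite{AS95,Hel97}, then $n^{4/3}$ \cite{Hei02}, and then $n\log\log n$ \cite{GL24}. Han \cite{Han26} obtained a linear bound by this method, using a new estimate for the multiplicities of the centers. A subsequent preprint of OpenAI \cite{Ope26} proves the conjecture itself by minimizing a function of valuations.

Our purpose is to give a simpler proof of Han's theorem than either of these two papers provides. We use no result from them.

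\begin{theorem}[{\cite[Theorem~1.1]{Han26}}]\label{thm:main}
Let $C_0=1.77629\ldots$ be Han's constant. If $L$ is an ample Cartier divisor on a smooth projective $n$-fold $X$, and $m\geq\lceil C_0n\rceil$ is an integer, then $K_X+mL$ is globally generated.
\end{theorem}

For an ample Cartier divisor $M$ and a closed point $x\in X$, set
\[
 \mu_x(M):=\min_{Z}\,(M^{\dim Z}\cdot Z)^{1/\dim Z},
\]
where $Z\subseteq X$ runs over the positive-dimensional subvarieties through $x$. The minimum exists, and is at least $1$, because the intersection numbers are positive integers. We deduce Theorem~\ref{thm:main} from a numerical criterion.

\begin{theorem}\label{thm:numerical}
Let $M$ be an ample Cartier divisor on a smooth projective variety $X$ of dimension $n\geq1$, and let $x\in X$ be a closed point. If $\mu_x(M)>n+1$, then $x\notin\Bs|K_X+M|$.
\end{theorem}

In particular, $K_X+mL$ is globally generated for all $m\geq n+2$. One more page of argument allows $\mu_x(M)=n+1$ and gives the full conjecture; see Appendix~\ref{sec:sharp}.

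\medskip

Here is the plan of the proof. Let $Y$ be the total space of the line bundle dual to $\cO_X(M)$. It contains $X$ as the zero section, and its ring of functions is $R=\bigoplus_{k\geq0}H^0(X,kM)$. Let $\cV$ be the set of quasi-monomial valuations $v$ on $Y$ whose center $Z(v)$ lies in $X$. To $v\in\cV$ we attach its value $v(X)$ on a local equation of $X$, its log discrepancy $A(v)\geq v(X)>0$, and its \emph{mean colength}
\[
 G(v):=\int_0^1\dim_{\mathbb C}\bigl(R/R^{v\geq\lambda}\bigr)\,d\lambda,
 \qquad R^{v\geq\lambda}:=\{f\in R\mid v(f)\geq\lambda\}.
\]
If $\dim Z(v)>0$, we can deform $v$ by giving a small weight to the coordinates along $Z(v)$. The main estimate says how this changes $A$ and $G$.

\begin{theorem}\label{thm:colength}
There is a constant $C>0$, depending only on $X$, $M$ and $x$, with the following property. Let $v\in\cV$ have a positive-dimensional center $Z$ containing $x$. Then there exist $\varepsilon_0>0$ and a dense open subset $Z^\circ\subseteq Z$ such that, for every $0<\varepsilon\leq\varepsilon_0$ and every closed point $z\in Z^\circ$, some $w\in\cV$ with $z\in Z(w)$ satisfies
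\[
 A(w)=(1+C\varepsilon)A(v)+\varepsilon,
 \qquad
 G(w)\leq\Bigl(1+C\varepsilon-\frac{\mu_x(M)}{v(X)}\,\varepsilon\Bigr)G(v).
\]
\end{theorem}

Suppose now that $x\in\Bs|K_X+M|$. Fix $p>n+1$ and a small $\delta>0$, and minimize $(A+\delta)^pG$ over the valuations whose centers contain $x$. Since $\dim R=n+1<p$, a minimizer $v$ has small log discrepancy. By vanishing, we may choose $v$ with $\dim Z(v)>0$. By semicontinuity, the minimum cannot be lowered by a fixed amount at points arbitrarily close to $x$. Up to bounded errors, the deformation in Theorem~\ref{thm:colength} raises $p\log(A+\delta)$ at rate at most $p/A(v)$, and lowers $\log G$ at rate at least $\mu_x(M)/A(v)$. Hence $\mu_x(M)\leq p$, which gives Theorem~\ref{thm:numerical}.

Beyond resolution of singularities and the basic properties of monomial valuations, the proof uses three classical results: Kawamata--Viehweg vanishing, semicontinuity of log canonical thresholds, and the Brunn--Minkowski inequality. In contrast with \cite{Han26}, it involves no minimal lc centers, subadjunction, Hilbert coefficients, induction on centers, tie-breaking, or numerical optimization.

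\medskip

The closest earlier work is \cite{Ope26}, and the variational strategy is due to that paper. There, an exponential sum is minimized over valuations on $X$ and bases of a single space $H^0(X,kL)$. The minimum is attained by semicontinuity and retraction to a log resolution. Positive-dimensional centers are then excluded by a tangential variation, a uniform estimate for restriction maps, and Brunn--Minkowski. Sections~\ref{sec:colength} and~\ref{sec:limits} use these ideas. Our contribution is to work with $G$ on the cone, which removes three parts of that proof.
\begin{enumerate}
\item In \cite{Ope26}, the minimizer must be converted into a divisor by a supporting functional and a rational perturbation, after which a section is lifted from an exceptional locus. On the cone, vanishing applies directly to the ideals that already occur in the compactness argument (Lemma~\ref{lem:vanishing}).
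\item Since $G$ involves all degrees at once, Theorem~\ref{thm:colength} holds for every valuation, with an explicit constant. No passage to suitable large degrees is needed, and hence no bounds on minimizers that are uniform in the degree.
\item The argument of \cite{Ope26} starts from a strict inequality for the mean vanishing order at a base point. For Theorem~\ref{thm:numerical}, the bound $h^0(X,kM)=O(k^n)$ takes its place. The strict inequality appears only in the appendix.
\end{enumerate}
The function $(A+\delta)^pG$ is modeled on Li's normalized volume \cite{Li17,Li18} and on the normalized colength of Blum--Liu \cite{BL21}. The device of working at a general point of a center and specializing to $x$ goes back to Angehrn--Siu \cite{AS95}.

\section{Preliminaries and vanishing}

From now on, $X$ is a smooth projective variety of dimension $n\geq1$, $M$ is an ample Cartier divisor, $x\in X$ is a closed point, and $\mu:=\mu_x(M)$. We fix a positive integer $b$ such that $bM$ is very ample. We write $\N:=\mathbb Z_{\geq0}$ and $s_+:=\max\{s,0\}$, and $|\beta|$ denotes the sum of the entries of a vector $\beta$.

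\subsection{The cone}
Set
\[
 \pi\colon Y:=\Spec_X\bigoplus_{k\geq0}\cO_X(kM)\to X,
 \qquad R_k:=H^0(X,kM),
 \qquad R:=\bigoplus_{k\geq0}R_k.
\]
Then $Y$ is smooth of dimension $n+1$, and $H^0(Y,\cO_Y)=R$. The morphism $Y\to\Spec R$ is the weighted blow-up of the vertex, so it is projective and birational. We identify $X$ with the zero section of $\pi$. Its normal bundle is $\cO_X(-M)$, and adjunction gives
\begin{equation}\label{eq:adjunction}
 K_Y|_X\sim K_X+M.
\end{equation}
A local generator of $\cO_X(M)$ is a fiber coordinate $\tau$ on $Y$, with $X=\{\tau=0\}$. A section of $kM$ with local expression $g$ is the function $\tau^k\pi^*g$. In particular, if $b$ divides $k$, then $R_k$ generates the ideal $\cO_Y(-kX)$.

\subsection{Valuations and log canonical thresholds}\label{sec:valuations}
The facts on valuations recalled here can be found in \cite[Sections~3--5]{JM12}.

\begin{definition}
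Let $\sigma\colon Y'\to Y$ be projective and birational with $Y'$ smooth, and let $u_1,\ldots,u_{n+1}$ be a regular system of parameters at a closed point of $Y'$. For real weights $t_i\geq0$, the rule
\begin{equation}\label{eq:monomial}
 v\Bigl(\sum_\gamma c_\gamma u^\gamma\Bigr):=\min\Bigl\{\sum_it_i\gamma_i\Bigm|c_\gamma\neq0\Bigr\}
\end{equation}
on Taylor series defines a valuation of $\mathbb C(Y)$. Such valuations are called \emph{quasi-monomial}. The \emph{log discrepancy} $A(v):=\sum_it_i+v(K_{Y'/Y})$ depends only on $v$. We denote by $Z(v)$ the center of $v$ on $Y$, regarded as a closed subvariety. For a prime divisor $F$ over $Y$, we set $A(F):=A(\ord_F)$.
\end{definition}

A \emph{log smooth model} is a morphism $\sigma$ as above, together with a reduced simple normal crossing divisor $\sum_iE_i$ on $Y'$ containing the exceptional locus. A component $W$ of $E_1\cap\cdots\cap E_r$ and weights $t_1,\ldots,t_r\geq0$ determine a quasi-monomial valuation $v$. It is computed by \eqref{eq:monomial} at any closed point of $W$, in any parameters such that $E_i=\{u_i=0\}$ for $i\leq r$; the other parameters have weight zero. One has $A(v)=\sum_{i\leq r}t_iA(E_i)$ and $Z(v)\supseteq\sigma(W)$, with equality if $t_1,\ldots,t_r>0$. Every nontrivial quasi-monomial valuation arises in this way with positive weights.

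For every quasi-monomial valuation $v$ and every log smooth model,
\begin{equation}\label{eq:snc}
 A(v)\geq\sum_iv(E_i)A(E_i).
\end{equation}
In particular, $A(v)\geq v(X)$. The \emph{log canonical threshold} $\lct_y(\fa)$ of a nonzero ideal $\fa\subseteq\cO_Y$ at a closed point $y$ is the infimum of $A(v)/v(\fa)$ over the quasi-monomial $v$ with $y\in Z(v)$ and $v(\fa)>0$. When finite, it is attained by a prime divisor on any log resolution of $\fa$.

\begin{theorem}[{\cite{DK01,Mus02}; see \cite[\S9.5.D]{Laz04}}]\label{thm:semicontinuity}
Let $T$ be a smooth variety, and let $\fa$ be an ideal on $Y\times T$ whose restriction $\fa_s$ to $Y\times\{s\}$ is nonzero for every closed point $s\in T$. Then $(y,s)\mapsto\lct_y(\fa_s)$ is lower semicontinuous.
\end{theorem}

We need this only for the Euclidean topology. The next lemma is the only way in which a base point enters the proof of Theorem~\ref{thm:numerical}.

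\begin{lemma}\label{lem:vanishing}
Assume that $x\in\Bs|K_X+M|$. Let $\fa\subseteq\cO_Y$ be a nonzero ideal generated by elements of $R$, with $c:=\lct_x(\fa)<\infty$. Then there is a prime divisor $F$ over $Y$ with $A(F)\leq c\ord_F(\fa)$ whose center contains $x$ and has positive dimension.
\end{lemma}

\begin{proof}
Let $\sigma\colon Y'\to Y$ be a projective log resolution of $\fa$, with $\fa\cO_{Y'}=\cO_{Y'}(-D)$, and let $\mathcal J:=\sigma_*\cO_{Y'}(K_{Y'/Y}-\lfloor cD\rfloor)$ be the multiplier ideal. Its zero locus is the union of the centers of the components $F$ of $D$ with $A(F)\leq c\ord_F(\fa)$. This locus contains $x$, and we must show that $x$ is not isolated in it.

The divisor $-D$ is globally generated and $Y'\to\Spec R$ is projective and birational, so $-cD$ is nef and big over the affine variety $\Spec R$. Relative Kawamata--Viehweg vanishing \cite[Theorem~1-2-3]{KMM87} gives $H^1(Y',K_{Y'}+\lceil-cD\rceil)=0$. By the Leray spectral sequence, $H^1(Y,\omega_Y\otimes\mathcal J)=0$. Hence
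\[
 H^0(Y,\omega_Y)\longrightarrow H^0(Y,\omega_Y\otimes\cO_Y/\mathcal J)
\]
is surjective. If $x$ were isolated, some section of $\omega_Y$ would be nonzero at $x$. By \eqref{eq:adjunction}, it would restrict to a section of $K_X+M$ that is nonzero at $x$, a contradiction.
\end{proof}

\subsection{The mean colength}
The set $\cV$ consists of the quasi-monomial valuations with $v(X)>0$. For $v\in\cV$, the ideal $R^{v\geq\lambda}$ contains $R_k$ whenever $kv(X)\geq\lambda$. Thus it has finite colength, and $G(v)=\int_0^1\dim(R/R^{v\geq\lambda})\,d\lambda$ is finite. We call nonzero elements $f_1,\ldots,f_N\in R$ \emph{$v$-independent} if $v(\sum_ic_if_i)=\min\{v(f_i)\mid c_i\neq0\}$ for every nonzero $(c_i)\in\mathbb C^N$.

\begin{lemma}\label{lem:G}
Let $v\in\cV$.
\begin{enumerate}
\item If $f_1,\ldots,f_N\in R$ span $R/R^{v\geq1}$, then $G(v)\leq\sum_i(1-v(f_i))_+$. Equality holds if they are also $v$-independent.
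\item $G(v)\geq1$ and $G(v)\geq1/(2b\,v(X))$.
\item $G(\delta\ord_X)=O(\delta^{-n-1})$ as $\delta\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\lambda\leq1$, the $f_i$ with $v(f_i)<\lambda$ span $R/R^{v\geq\lambda}$, and they form a basis if they are $v$-independent. Now integrate over $\lambda$.

(2) Choose a section $f\in R_b$ whose divisor on $X$ does not contain $Z(v)$. The values $v(f^j)=jb\,v(X)$, $j\geq0$, are distinct, so $\dim(R/R^{v\geq\lambda})\geq\lceil\lambda/(b\,v(X))\rceil$ for $\lambda>0$. Both bounds follow.

(3) We have $G(\delta\ord_X)\leq\sum_{k<1/\delta}\dim R_k$ and $\dim R_k=O(k^n)$.
\end{proof}

\section{The colength inequality}\label{sec:colength}

We prove Theorem~\ref{thm:colength} by counting least exponents of Taylor series, as in the theory of Okounkov bodies \cite{LM09}. Set
\[
 e:=\lceil(b\mu)^n\rceil,\qquad \ell:=e+n,\qquad C:=b\mu(\ell+1)+1.
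\]

\subsection{Two estimates for sets of exponents}
Let $d\geq1$. For a finite set $S\subset\N^d$, set $\rho(S):=(d!\,\#S)^{1/d}$. The union of cubes $S+[0,1]^d$ has volume $\#S$, and so does the simplex $\{\xi\in\mathbb R_{\geq0}^d\mid|\xi|\leq\rho(S)\}$.

\begin{lemma}\label{lem:moment}
For every finite set $S\subset\N^d$,
\[
 \sum_{\beta\in S}\Bigl(\frac{|\beta|}{d}+\frac12\Bigr)\geq\frac{\rho(S)^{d+1}}{(d+1)!}.
\]
\end{lemma}

\begin{proof}
The two sides are the integrals of $|\xi|/d$ over the union of cubes and over the simplex, respectively. The simplex is a sublevel set of $|\xi|$, so it minimizes this integral among subsets of $\mathbb R_{\geq0}^d$ of the same volume.
\end{proof}

Let $Z\subseteq X$ be a subvariety of dimension $d\geq1$ containing $x$, and let $y_1,\ldots,y_d$ be regular parameters of $Z$ at a smooth closed point $z$. Trivialize $\cO_X(M)$ near $z$, and order $\N^d$ first by $|\beta|$ and then lexicographically. Each section of $jbM$ on $X$ that is not identically zero on $Z$ restricts to a nonzero power series in $y$. Let $B_j\subset\N^d$ be the set of least exponents of these series. Then $B_i+B_j\subseteq B_{i+j}$, and by Gaussian elimination $\#B_j$ is the rank of the restriction map $R_{jb}\to H^0(Z,jbM|_Z)$.

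\begin{lemma}\label{lem:growth}
For every nonempty finite set $S\subset\N^d$ and every integer $j\geq1$,
\[
 \rho(S+B_{j+\ell})\geq\rho(S)+b\mu j.
\]
\end{lemma}

\begin{proof}
We first bound $\#B_{j+e}$ by a classical projection argument (cf. \cite{Som97}). Embed $X$ by $|bM|$. General linear forms $h_0,\ldots,h_d$ define a finite morphism $Z\to\mathbb P^d$ of degree $(bM)^d\cdot Z\geq(b\mu)^d$. By the primitive element theorem, there is a linear form $h$ such that $h/h_0$ generates $\mathbb C(Z)$ over $\mathbb C(\mathbb P^d)$. Therefore the forms $h^ih_0^{e-i}Q$, where $0\leq i<(b\mu)^d$ and $Q$ is a monomial of degree $j$ in $h_0,\ldots,h_d$, are linearly independent on $Z$. Thus $\#B_{j+e}\geq(b\mu)^d\binom{j+d}{d}$, and so $\rho(B_{j+e})\geq b\mu j$.

Since $bM$ is very ample, $B_1$ contains $0$ and the unit vectors. Hence $B_n\supseteq\{0,1\}^d$, and
\[
 S+B_{j+\ell}+[0,1]^d\supseteq S+B_{j+e}+[0,2]^d
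 =\bigl(S+[0,1]^d\bigr)+\bigl(B_{j+e}+[0,1]^d\bigr).
\]
The Brunn--Minkowski inequality \cite[Theorem~4.1]{Gar02} states that $\vol^{1/d}$ is superadditive for sums of nonempty compact subsets of $\mathbb R^d$. It gives $\rho(S+B_{j+\ell})\geq\rho(S)+\rho(B_{j+e})$.
\end{proof}

\subsection{Deforming a valuation along its center}

\begin{proof}[Proof of Theorem~\ref{thm:colength}]
Set $d:=\dim Z$ and $a:=v(X)$. Present $v$ on a log smooth model $\sigma\colon Y'\to Y$ by a component $W$ of $E_1\cap\cdots\cap E_r$ and weights $t_1,\ldots,t_r>0$. Then $\sigma(W)=Z$. By generic smoothness, there is a smooth dense open subset $Z^\circ\subseteq Z$ such that each closed point $z\in Z^\circ$ is the image of a closed point $P\in W$ at which $W\to Z$ is smooth, and which lies on no $E_i$ with $i>r$. Let $\eta>0$ be the least distance between distinct elements of the finite set $\{1\}\cup\bigl([0,1]\cap\sum_i\N t_i\bigr)$, and set $\varepsilon_0:=\eta a/(\mu G(v))$. Fix $z$ and $P$ as above, and $0<\varepsilon\leq\varepsilon_0$.

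\smallskip
\noindent\emph{Step 1: Exponents.}
Choose $y_1,\ldots,y_d\in\cO_{X,z}$ restricting to regular parameters of $Z$ at $z$, and pull them back by $\pi\circ\sigma$. Since $W\to Z$ is smooth at $P$, they belong to a regular system of parameters $u_1,\ldots,u_{n+1-d},y_1,\ldots,y_d$ at $P$ with $E_i=\{u_i=0\}$ for $i\leq r$. The monomial $u^\alpha y^\beta$ has weight $\wt\alpha:=\sum_{i\leq r}t_i\alpha_i$ with respect to $v$. Order the exponents $(\alpha,\beta)$ first by $\wt\alpha$, then by $|\beta|$, and then lexicographically. This is a well-ordering compatible with addition. For $0\neq f\in\cO_{Y',P}$, let $\nu(f)=(\alpha,\beta)$ be the least exponent in its Taylor series. Then $v(f)=\wt\alpha$ and $\nu(ff')=\nu(f)+\nu(f')$. Set
\[
 \Gamma:=\{(\alpha,\beta)\in\nu(R\setminus0)\mid\wt\alpha<1\},
 \qquad
 S_\alpha:=\{\beta\mid(\alpha,\beta)\in\nu(R\setminus0)\}
 \quad(\alpha\in\mathbb Z^{n+1-d}).
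\]
Elements of $R$ with distinct least exponents are $v$-independent. As each $R^{v\geq\lambda}$ has finite colength, $\Gamma$ and all the $S_\alpha$ are finite. For $\gamma\in\Gamma$, choose $f_\gamma\in R$ with $\nu(f_\gamma)=\gamma$. Cancelling least terms successively shows that the $f_\gamma$ span $R/R^{v\geq1}$. By Lemma~\ref{lem:G}(1),
\begin{equation}\label{eq:G-sum}
 G(v)=\sum_{(\alpha,\beta)\in\Gamma}(1-\wt\alpha).
\end{equation}

\smallskip
\noindent\emph{Step 2: A lower bound for $\sum|\beta|$.}
Let $\tau$ be a fiber coordinate near $z$, and write $\nu(\tau^b)=(\alpha^*,\beta^*)$, so that $\wt{\alpha^*}=ab$. If $g\in\cO_{X,z}$, then the weight-zero part of the pullback of $g$ is its restriction to $W$, which is the Taylor series of $g|_Z$ in $y$. A section of $jbM$ is the function $\tau^{jb}\pi^*g$, so $j\beta^*+B_j\subseteq S_{j\alpha^*}$. Since $\nu$ is additive, $S_\alpha$ contains a translate of $S_{\alpha-(j+\ell)\alpha^*}+B_{j+\ell}$. Lemma~\ref{lem:growth} therefore gives
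\[
 \#S_{\alpha-(j+\ell)\alpha^*}\leq\frac{\bigl(\rho(S_\alpha)-b\mu j\bigr)_+^d}{d!}
 \qquad(j\geq1),
\]
which also holds when the set on the left is empty. Summing over $j$ and applying Lemma~\ref{lem:moment}, we get
\[
 b\mu\sum_{j>\ell}\#S_{\alpha-j\alpha^*}
 \leq\int_0^{\rho(S_\alpha)}\frac{s^d}{d!}\,ds
 \leq\sum_{\beta\in S_\alpha}\Bigl(\frac{|\beta|}{d}+\frac12\Bigr).
\]
Now sum over all $\alpha$ with $\wt\alpha<1$. On the left, an element $(\alpha',\beta')\in\Gamma$ is counted once for each integer $j>\ell$ with $\wt{\alpha'}+jab<1$, hence at least $\frac{1-\wt{\alpha'}}{ab}-\ell-1$ times. By \eqref{eq:G-sum} and the choice of $C$,
\[
 \sum_{(\alpha,\beta)\in\Gamma}\frac{|\beta|}{d}\geq\frac{\mu}{a}\,G(v)-C\,\#\Gamma.
\]
For $\gamma=(\alpha,\beta)\in\Gamma$, set $\theta_\gamma:=C\wt\alpha+|\beta|/d\geq0$. Since $\sum_\Gamma\wt\alpha=\#\Gamma-G(v)$ by \eqref{eq:G-sum}, the last inequality becomes
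\begin{equation}\label{eq:gain}
 \sum_{\gamma\in\Gamma}\theta_\gamma\geq\Bigl(\frac{\mu}{a}-C\Bigr)G(v).
\end{equation}

\smallskip
\noindent\emph{Step 3: The valuation $w$.}
Define $w$ by \eqref{eq:monomial} at $P$, with weight $(1+C\varepsilon)t_i$ on $u_i$ for $i\leq r$, weight $0$ on the other $u_i$, and weight $\varepsilon/d$ on each $y_i$. Then $w\geq v$ on $\cO_{Y',P}$, so $w\in\cV$, and $z=\sigma(P)\in Z(w)$. Near $P$, the divisor $K_{Y'/Y}$ is supported on $E_1\cup\cdots\cup E_r$. Hence $A(w)=(1+C\varepsilon)A(v)+\varepsilon$.

Let $\gamma=(\alpha,\beta)\in\Gamma$. A monomial $u^{\alpha'}y^{\beta'}$ occurring in $f_\gamma$ satisfies either $\wt{\alpha'}\geq\wt\alpha+\eta$, or $\wt{\alpha'}=\wt\alpha$ and $|\beta'|\geq|\beta|$. Therefore
\[
 w(f_\gamma)\geq\wt\alpha+\min\{\eta,\varepsilon\theta_\gamma\},
\]
and the right-hand side is at most $1$. The $f_\gamma$ span $R/R^{w\geq1}$ because $w\geq v$. By Lemma~\ref{lem:G}(1) and \eqref{eq:G-sum},
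\[
 G(v)-G(w)\geq\sum_{\gamma\in\Gamma}\min\{\eta,\varepsilon\theta_\gamma\}
 \geq\min\Bigl\{\eta,\ \varepsilon\sum_{\gamma\in\Gamma}\theta_\gamma\Bigr\}
 \geq\varepsilon\Bigl(\frac{\mu}{a}-C\Bigr)G(v),
\]
where the last step uses \eqref{eq:gain} and $\varepsilon\leq\varepsilon_0$.
\end{proof}

\section{Limits of valuations}\label{sec:limits}

The following compactness statement will supply a minimizer, make its center positive-dimensional, and compare it with valuations centered near $x$.

\begin{proposition}\label{prop:limit}
Assume that $x\in\Bs|K_X+M|$. Let $v_j\in\cV$, and let $x_j\in Z(v_j)$ be closed points converging to $x$ in the Euclidean topology. Suppose that $A(v_j)\to A_\infty<\infty$ and $G(v_j)\to G_\infty<\infty$. Then there exists $v\in\cV$ such that
\[
 x\in Z(v),\qquad\dim Z(v)>0,\qquad A(v)\leq A_\infty,\qquad G(v)\leq G_\infty.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:G}(2), there is a positive multiple $k$ of $b$ with $kv_j(X)\geq1$ for all $j$. Thus $V:=R_0\oplus\cdots\oplus R_{k-1}$ surjects onto each $R/R^{v_j\geq1}$. Fix a Hermitian inner product on $V$. For each $j$, choose an orthonormal basis $f_{1j},\ldots,f_{Nj}$ adapted to the filtration of $V$ by $v_j$; such a basis is $v_j$-independent. After passing to a subsequence, $f_{ij}\to f_i$ and $\min\{1,v_j(f_{ij})\}\to\lambda_i$ for every $i$. The $f_i$ form an orthonormal basis of $V$, and $G_\infty=\sum_i(1-\lambda_i)$ by Lemma~\ref{lem:G}(1).

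For a positive integer $q$, consider the ideal
\[
 \fa_q:=\cO_Y(-qkX)+\sum_{\lambda_i>0}f_i^{\lceil q/\lambda_i\rceil}\cO_Y,
\]
which is generated by elements of $R$. Define $\fa_{q,j}$ by the same formula with $f_{ij}$ in place of $f_i$. Then $\liminf_jv_j(\fa_{q,j})\geq q$. Theorem~\ref{thm:semicontinuity}, with $T=V^N$, gives
\[
 \lct_x(\fa_q)\leq\liminf_j\lct_{x_j}(\fa_{q,j})\leq A_\infty/q.
\]
Apply Lemma~\ref{lem:vanishing} to $\fa_q$, and let $w_q$ be the multiple of $\ord_F$ with $w_q(\fa_q)=q$. Its center contains $x$ and has positive dimension, and
\begin{equation}\label{eq:wq}
 A(w_q)\leq A_\infty,\qquad kw_q(X)\geq1,\qquad
 w_q(f_i)\geq\frac{q}{\lceil q/\lambda_i\rceil}\quad\text{if }\lambda_i>0.
\end{equation}

It remains to let $q\to\infty$. Choose a log smooth model $\sigma\colon Y'\to Y$ whose divisor $\sum_sE_s$ supports the pullbacks of $X$ and of all the $\operatorname{div}(f_i)$. After passing to a subsequence and renumbering, the center of every $w_q$ on $Y'$ is contained in $E_1,\ldots,E_r$ and in no other $E_s$, and it lies in a fixed component $W$ of $E_1\cap\cdots\cap E_r$. By \eqref{eq:snc}, $\sum_{s\leq r}w_q(E_s)A(E_s)\leq A_\infty$. Since $A(E_s)\geq1$, we may also assume that $w_q(E_s)\to t_s$ for each $s\leq r$.

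Let $v$ be the valuation determined by $W$ and $t_1,\ldots,t_r$. Then $A(v)\leq A_\infty$, and $Z(v)\supseteq\sigma(W)\supseteq Z(w_q)$ contains $x$ and has positive dimension. Moreover, $v(D)=\lim_qw_q(D)$ for every divisor $D$ supported on $\sum_sE_s$. By \eqref{eq:wq}, $kv(X)\geq1$ and $v(f_i)\geq\lambda_i$ for all $i$. Thus $v\in\cV$, the $f_i$ span $R/R^{v\geq1}$, and Lemma~\ref{lem:G}(1) gives $G(v)\leq\sum_i(1-\lambda_i)=G_\infty$.
\end{proof}

\section{Global generation}

\begin{proposition}\label{prop:minimizer}
Assume that $x\in\Bs|K_X+M|$, and fix a real number $p>n+1$. For every $\delta>0$, the function $\Phi(v):=(A(v)+\delta)^pG(v)$ on $\{v\in\cV\mid x\in Z(v)\}$ has a minimizer $v_\delta$ such that
\begin{equation}\label{eq:critical}
 \mu\,\frac{A(v_\delta)}{v_\delta(X)}\leq p+(p+1)CA(v_\delta).
\end{equation}
Moreover, $A(v_\delta)\to0$ as $\delta\to0^+$.
\end{proposition}

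\begin{proof}
Set
\[
 \Phi_0:=\sup_U\,\inf\{\Phi(v)\mid v\in\cV,\ Z(v)\cap U\neq\emptyset\},
\]
where $U$ runs over the Euclidean neighborhoods of $x$ in $X$. Then $\Phi_0\leq\Phi(v)$ whenever $x\in Z(v)$. In particular, $\Phi_0\leq\Phi(\delta\ord_X)<\infty$. Choose $v_j\in\cV$ and $x_j\in Z(v_j)$ with $x_j\to x$ and $\Phi(v_j)\to\Phi_0$. Since $G\geq1$ and $A+\delta\geq\delta$, the sequences $A(v_j)$ and $G(v_j)$ are bounded. Applying Proposition~\ref{prop:limit} to a subsequence, we find $v=v_\delta\in\cV$ with $\Phi(v)\leq\Phi_0$ whose center $Z$ contains $x$ and has positive dimension. Thus $v$ is a minimizer, and $\Phi(v)=\Phi_0$. By Lemma~\ref{lem:G}(2) and (3),
\[
 A(v_\delta)^p\leq\Phi(\delta\ord_X)=(2\delta)^pG(\delta\ord_X)=O(\delta^{p-n-1}),
\]
so $A(v_\delta)\to0$ as $\delta\to0^+$.

Now apply Theorem~\ref{thm:colength} to $v$. The set $Z^\circ$ meets every Euclidean neighborhood of $x$. By the definition of $\Phi_0$, for all $0<\varepsilon\leq\varepsilon_0$,
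\[
 \Phi_0\leq\bigl((1+C\varepsilon)A(v)+\varepsilon+\delta\bigr)^p
 \Bigl(1+C\varepsilon-\frac{\mu\varepsilon}{v(X)}\Bigr)G(v).
\]
Equality holds at $\varepsilon=0$, so the logarithmic derivative of the right-hand side at $0$ is nonnegative. That is,
\[
 \frac{\mu}{v(X)}\leq C+p\,\frac{1+CA(v)}{A(v)+\delta}\leq\frac{p}{A(v)}+(p+1)C.
\]
Multiplying by $A(v)$ gives \eqref{eq:critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
Suppose that $x\in\Bs|K_X+M|$, and choose $p$ with $n+1<p<\mu$. Since $A(v_\delta)\geq v_\delta(X)$, letting $\delta\to0^+$ in \eqref{eq:critical} gives $\mu\leq p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=0$ is trivial. If $X$ is a curve of genus $g$, then $m\geq2$ and $\deg(K_X+mL)\geq2g$, so $K_X+mL$ is free by Riemann--Roch. If $n\geq2$, then for every closed point $x\in X$,
\[
 \mu_x(mL)\geq m\geq C_0n>\tfrac32n\geq n+1,
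\]
and Theorem~\ref{thm:numerical} applies with $M=mL$.
\end{proof}

\appendix

\section{The sharp bound}\label{sec:sharp}

The proof of Theorem~\ref{thm:main} is complete without this appendix. Here we show that the same minimizers handle the case $\mu_x(M)=n+1$.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:numerical} remains true under the hypothesis $\mu_x(M)\geq n+1$.
\end{theorem}

For $M=mL$, this is Fujita's freeness conjecture, the main result of \cite{Ope26}. The point is that \eqref{eq:critical} forces $v_\delta$ to be close to a multiple of $\ord_X$, while a base point yields a better competitor. The competitor comes from the strict inequality of \cite{Ope26} for the mean vanishing order, which we deduce from a theorem of K.~Fujita, and from Li's differentiation of the normalized volume on a cone \cite{Li17}.

\begin{lemma}\label{lem:competitor}
Assume that $n\geq2$, $M^n\geq(n+1)^n$, and $x\in\Bs|K_X+M|$. Then there exist $\kappa>1$ and $w\in\cV$, with $x\in Z(w)$ and $A(w)=1$, such that $G(\varepsilon w)<G(\kappa\varepsilon\ord_X)$ for all sufficiently small $\varepsilon>0$.
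\end{lemma}

\begin{proof}
Let $\psi$ be the blow-up of $X$ at $x$, with exceptional divisor $E$. The function $\varphi(t):=\vol(\psi^*M-tE)$ is continuous on $[0,\infty)$ and has compact support. By \cite[Theorem~2.3]{Fuj18}, $\varphi(t)\geq M^n-t^n$, and equality holds on an interval $[0,t_0]$ only if the Seshadri constant of $M$ at $x$ is at least $t_0$. This constant is at most $n$. Otherwise $\psi^*M-nE$ would be ample, Kodaira vanishing would give $H^1(X,\cO_X(K_X+M)\otimes\m_x)=0$, and $x$ would not be a base point. Taking $t_0:=(M^n)^{1/n}\geq n+1$, we obtain
\begin{equation}\label{eq:strict}
 \int_0^\infty\varphi(t)\,dt>\int_0^{t_0}(M^n-t^n)\,dt=\frac{nt_0}{n+1}M^n\geq nM^n.
\end{equation}

For $s\geq0$, let $w_s\in\cV$ be the monomial valuation at $x\in Y$ with weight $1$ on $\tau$ and weight $s$ on regular parameters of $X$ at $x$. Then $w_0=\ord_X$, $A(w_s)=1+ns$, and for $s>0$,
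\[
 \dim\bigl(R/R^{w_s\geq\lambda}\bigr)
 =\sum_{0\leq k<\lambda}\Bigl(\dim R_k-h^0\bigl(\cO_X(kM)\otimes\m_x^{\lceil(\lambda-k)/s\rceil}\bigr)\Bigr).
\]
As $k\to\infty$, the functions $t\mapsto n!\,k^{-n}h^0(\cO_X(kM)\otimes\m_x^{\lceil kt\rceil})$ converge to $\varphi$, and the convergence is uniform because they are monotone. Comparing the sum with an integral and substituting $k=\lambda/(1+st)$, we see that it equals $(I(s)+o(1))\lambda^{n+1}/(n+1)!$ as $\lambda\to\infty$, where
\[
 I(s):=M^n-(n+1)s\int_0^\infty\frac{\varphi(t)\,dt}{(1+st)^{n+2}}.
\]
The same asymptotic formula holds for the colength when $s=0$. Hence $(n+2)!\,\varepsilon^{n+1}G(\varepsilon w_s)\to I(s)$ as $\varepsilon\to0^+$, for each $s\geq0$.

The derivative of $(1+ns)^{n+1}I(s)$ at $s=0$ is $(n+1)\bigl(nM^n-\int_0^\infty\varphi\bigr)$, which is negative by \eqref{eq:strict}. So there are $s>0$ and $\kappa>1$ with $(1+ns)^{n+1}I(s)<\kappa^{-n-1}I(0)$. Take $w:=w_s/(1+ns)$.
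\end{proof}

\begin{lemma}\label{lem:izumi}
There is a constant $C'>0$ such that, for all $v\in\cV$ with $x\in Z(v)$ and all nonzero $f\in R$,
\[
 v(f)\leq\bigl(v(X)+C'(A(v)-v(X))\bigr)\ord_X(f).
\]
\end{lemma}

\begin{proof}
Choose an integer $C'$ such that, for all $k\geq1$, every divisor in $|kM|$ has multiplicity less than $C'k$ at $x$; any $C'>b^{n-1}M^n$ will do. Set $k:=\ord_X(f)$. If $k=0$, then $f|_X$ is a nonzero constant and $v(f)=0$. Otherwise write $\operatorname{div}(f)=kX+D$, so that $D|_X\in|kM|$. The divisor $\frac1{C'k}D|_X$ has multiplicity less than $1$ at $x$, so $(X,\frac1{C'k}D|_X)$ is klt near $x$ \cite[Proposition~9.5.13]{Laz04}. By inversion of adjunction \cite[Theorem~5.50]{KM98}, $(Y,X+\frac1{C'k}D)$ is log canonical near $x$. Thus $v(D)\leq C'k(A(v)-v(X))$, and the lemma follows from $v(f)=kv(X)+v(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
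Riemann--Roch settles the case $n=1$. Let $n\geq2$, and suppose that $x\in\Bs|K_X+M|$. Take $\kappa$, $w$ and $C'$ from the two lemmas, and choose $p>n+1$ with $C'\bigl(1-\frac{n+1}{p}\bigr)<\kappa-1$. Let $v=v_\delta$ be as in Proposition~\ref{prop:minimizer}, and set $\varepsilon:=A(v)$. By \eqref{eq:critical},
\[
 \frac{n+1}{p+(p+1)C\varepsilon}\leq\frac{v(X)}{\varepsilon}\leq1.
\]
Since $\varepsilon\to0$ as $\delta\to0^+$, for small $\delta$ we have $v(X)+C'(\varepsilon-v(X))\leq\kappa\varepsilon$. Lemma~\ref{lem:izumi} then gives $v\leq\kappa\varepsilon\ord_X$ on $R$, and by Lemma~\ref{lem:competitor},
\[
 G(v)\geq G(\kappa\varepsilon\ord_X)>G(\varepsilon w).
\]
As $A(\varepsilon w)=A(v)$ and $x\in Z(\varepsilon w)$, this contradicts the minimality of $v$.
\end{proof}

\begin{thebibliography}{KMM87}

\bibitem[AS95]{AS95}
U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

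\bibitem[BL21]{BL21}
H.~Blum and Y.~Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256.

\bibitem[DK01]{DK01}
J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 525--556.

\bibitem[EL93]{EL93}
L.~Ein and R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem[Fuj87]{Fuj87}
T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 167--178.

\bibitem[Fuj18]{Fuj18}
K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414; arXiv:1508.04578.

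\bibitem[Gar02]{Gar02}
R.~J.~Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem[GL24]{GL24}
L.~Ghidelli and J.~Lacini, \emph{Logarithmic bounds on Fujita's conjecture}, Proc. Lond. Math. Soc. (3) \textbf{128} (2024).

\bibitem[Han26]{Han26}
J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, preprint (2026), arXiv:2609.01574.

\bibitem[Hei02]{Hei02}
G.~Heier, \emph{Effective freeness of adjoint line bundles}, Doc. Math. \textbf{7} (2002), 31--42.

\bibitem[Hel97]{Hel97}
S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{On Fujita's freeness conjecture for $3$-folds and $4$-folds}, Math. Ann. \textbf{308} (1997), 491--505.

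\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 283--360.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergeb. Math. Grenzgeb. (3) \textbf{49}, Springer, 2004.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Li17]{Li17}
C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[Li18]{Li18}
C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

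\bibitem[Mus02]{Mus02}
M.~Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{Fujita's freeness conjecture}, preprint dated September 23, 2026, \url{https://github.com/openai/math}.

\bibitem[Rei88]{Rei88}
I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[Som97]{Som97}
M.~Sombra, \emph{Bounds for the Hilbert function of polynomial ideals and for the degrees in the Nullstellensatz}, J. Pure Appl. Algebra \textbf{117/118} (1997), 565--599.

\bibitem[YZ20]{YZ20}
F.~Ye and Z.~Zhu, \emph{On Fujita's freeness conjecture in dimension $5$}, Adv. Math. \textbf{371} (2020), 107210.

\end{thebibliography}

\end{document}
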